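\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pg}{\mathcal{C}_\Gamma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\cp}{C(\mathbb{T})\times\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fuchsian groups of composition operators]{$C^*$-algebras of Fuchsian groups of composition operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B33, 46L55, 20H10, 47L80}

\begin{abstract}
We give a short, self-contained proof of Jury's theorem that the composition operators of a non-elementary Fuchsian group $\Gamma$ generate an extension of the full crossed product $C(\mathbb{T})\times\Gamma$ by the compact operators. Two calculations with explicit kernels replace the Archbold--Spielberg theorem and the theory of amenable actions. The proof covers the Hardy space and, after one further lemma on polynomials, the weighted Bergman spaces considered by Jury.
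\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove by elementary means a theorem of Jury \cite{jury}, which relates composition operators to the boundary action of a Fuchsian group.

Let $\Gamma$ be a \emph{Fuchsian group}, that is, a discrete group of conformal automorphisms of the unit disk $\D$. It is \emph{non-elementary} if the orbit $\Gamma(0)$ has three or more accumulation points on the circle $\T$. Each $\gamma\in\Gamma$ acts on the Hardy space $H^2$ by $C_\gamma f=f\circ\gamma$. We write $\pg$ for the $C^*$-algebra generated by these operators, $\K$ for the compact operators, and $\cp$ for the full crossed product.

\begin{thm}[Jury]\label{T:intro}
If $\Gamma$ is a non-elementary Fuchsian group, then $\pg$ contains $\K$ and there is an exact sequence
\begin{equation}\label{E:exact}\begin{CD}
0 @>>> \K @>\iota>> \pg @>\pi>> \cp @>>> 0.
\end{CD}\end{equation}
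\end{thm}

The proof in \cite{jury} shows that $\pg$ contains the unilateral shift, and then uses polar decompositions and Toeplitz operators to construct a surjection $\rho:\cp\to\pg/\K$. The main difficulty is the injectivity of $\rho$, which is deduced from three outside results:
\begin{enumerate}
\item the theorem of Archbold and Spielberg \cite{as} on ideals in crossed products by topologically free actions;
\item the amenability of the action of $\Gamma$ on $\T$ (for a direct proof, by averaging normalized Poincar\'e series along geodesic rays, see Kaimanovich \cite{kai});
\item the equality of the full and reduced crossed products for amenable actions (see \cite[Theorem~5.3]{ad}).
\end{enumerate}
Salehi Sarvestani and Amini \cite[Section~5]{sa} later obtained the shift under a weaker hypothesis on $\Gamma$. For the remaining steps they refer to Jury's argument.

We keep the map $\rho$, but prove its injectivity without quoting any of these results. Let $E:\cp\to C(\T)$ extract the coefficient of the identity element. We show that
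\[
\rho(x)=0\quad\Longrightarrow\quad E(x^*x)=0\quad\Longrightarrow\quad x=0 .
\]
The first implication holds because $E$ is given by boundary values of the Berezin transform, and these vanish for compact operators. The second holds because, for $\xi\in\T$, the normalized functions $w\mapsto|\xi-w|^{\eps-1}$ in $L^2(\D)$ concentrate at $\xi$ as $\eps\to0$, and near $\xi$ a M\"obius map is almost linear. We need neither Toeplitz theory nor the reduced crossed product, and the only geometric input is a fundamental domain for $\Gamma$.

Jury also proves Theorem~\ref{T:intro} on the weighted Bergman spaces $A^2_n$. There the operator $T$ of multiplication by $z$ is obtained through the classification of the reducing subspaces of $T^n$, an irreducibility argument, and the extraction of roots modulo $\K$. In Section~\ref{S:other} we show instead that $T$ is a finite linear combination of the operators $C_\gamma C_\gamma^*$.

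\section{Preliminaries}

For an integer $n\geq1$, let $A^2_n$ be the Hilbert space of analytic functions on $\D$ with reproducing kernel $k_w(z)=(1-\overline wz)^{-n}$; thus $A^2_1=H^2$. The monomials form an orthogonal basis. The operators $C_\gamma$ are bounded and invertible, $C_\gamma C_\eta=C_{\eta\circ\gamma}$, and $C_\gamma^*k_w=k_{\gamma(w)}$. The \emph{Berezin transform} of a bounded operator $X$ is
\[
\widetilde X(w)=\frac{\langle Xk_w,k_w\rangle}{\|k_w\|^2}=\frac{(Xk_w)(w)}{k_w(w)} .
\]
Testing against polynomials shows that $k_w/\|k_w\|\to0$ weakly as $|w|\to1$. Hence, if $[X]$ denotes the class of $X$ modulo $\K$,
\begin{equation}\label{E:berezin}
\limsup_{|w|\to1}|\widetilde X(w)|\leq\|[X]\| .
\end{equation}

The full crossed product $\cp$ is the universal $C^*$-algebra generated by a unital copy of $C(\T)$ and a unitary representation $\gamma\mapsto u_\gamma$ of $\Gamma$ such that
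\[
u_\gamma^*fu_\gamma=f\circ\gamma\qquad(f\in C(\T),\ \gamma\in\Gamma).
\]
The finite sums $\sum f_\gamma u_\gamma$ are dense in it. We write $e$ for the identity of $\Gamma$.

We use two standard facts about Fuchsian groups. First, $\Gamma$ is countable. Second, there is an open set $F\subset\D$ whose translates $\gamma(F)$, $\gamma\in\Gamma$, are pairwise disjoint and cover $\D$ up to a set of area zero; the interior of a Dirichlet region will do \cite[Section~3.2]{katok}.

Let $dA$ be area measure on $\D$. For $0<\eps<1$ put
\[
v_\eps(\xi,w)=c_\eps|\xi-w|^{\eps-1}\qquad(\xi\in\T,\ w\in\D),
\]
where $c_\eps>0$ is chosen to make $v_\eps(\xi,\cdot)$ a unit vector of $L^2(\D,dA)$. By rotation invariance, $c_\eps$ does not depend on $\xi$.

\begin{lem}\label{L:kernel}
Fix $\gamma\in\Gamma$. For each $\xi\in\T$, the quantity
\[
\Delta_\eps(\xi)=\int_\D\Big(|\gamma'(w)|\,v_\eps(\gamma(\xi),\gamma(w))-v_\eps(\xi,w)\Big)^2\,dA(w)
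\]
is at most $4$, and tends to $0$ as $\eps\to0$.
\end{lem}

\begin{proof}
By a change of variables, $\Delta_\eps(\xi)$ is the squared distance between two unit vectors, so it is at most $4$. The M\"obius identity $|\gamma(\xi)-\gamma(w)|^2=|\gamma'(\xi)\gamma'(w)|\,|\xi-w|^2$ gives
\[
\Delta_\eps(\xi)=\int_\D\Big(|\gamma'(w)|\,|\gamma'(\xi)\gamma'(w)|^{(\eps-1)/2}-1\Big)^2\,v_\eps(\xi,w)^2\,dA(w).
\]
Since $\gamma'$ is continuous and nonzero on $\overline\D$, the expression in large parentheses is uniformly bounded and tends to $0$ as $(w,\eps)\to(\xi,0)$. Since $\int_\D|\xi-w|^{-2}\,dA(w)=\infty$, Fatou's lemma gives $c_\eps\to0$. Thus the mass of the probability measure $v_\eps(\xi,w)^2\,dA(w)$ outside any neighborhood of $\xi$ tends to $0$, and so $\Delta_\eps(\xi)\to0$.
\end{proof}

\begin{prop}\label{P:faithful}
The formula $E(\sum f_\gamma u_\gamma)=f_e$ defines a linear contraction $E:\cp\to C(\T)$. If $E(x^*x)=0$, then $x=0$.
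\end{prop}

\begin{proof}
Represent $\cp$ faithfully and unitally on a Hilbert space $\Hi$. Let $W$ be the unitary representation of $\Gamma$ on $L^2(\D)$ given by $W_\gamma^*\varphi=|\gamma'|\,(\varphi\circ\gamma)$. By universality there is a representation $\sigma$ of $\cp$ on $L^2(\D)\otimes\Hi=L^2(\D,\Hi)$ with
\[
\sigma(fu_\gamma)=W_\gamma\otimes fu_\gamma .
\]

Let $\varphi\in L^2(\D)$ be a unit vector vanishing off one translate of $F$. Then $\langle W_\gamma\varphi,\varphi\rangle=0$ for $\gamma\neq e$, so the compression of $\sigma$ to $\varphi\otimes\Hi\cong\Hi$ sends $\sum f_\gamma u_\gamma$ to $f_e$. For every such $\varphi$ this compression is therefore the required contraction $E$, and
\[
\|\sigma(x)(\varphi\otimes h)\|^2=\langle E(x^*x)h,h\rangle\qquad(h\in\Hi).
\]
The vectors $\varphi\otimes h$ span a dense subspace, so $E(x^*x)=0$ implies $\sigma(x)=0$.

It remains to see that $\sigma$ is faithful. For $h\in\Hi$, let $\mu_h$ be the measure on $\T$ such that $\|fh\|^2=\int|f|^2\,d\mu_h$ for all $f\in C(\T)$. Regarding $v_\eps(\cdot,w)$ as an element of $C(\T)$, define
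\[
V_\eps:\Hi\to L^2(\D,\Hi),\qquad (V_\eps h)(w)=v_\eps(\cdot,w)h .
\]
By Tonelli's theorem $V_\eps$ is an isometry, and clearly $V_\eps f=\sigma(f)V_\eps$ for $f\in C(\T)$. The relation $u_\gamma^*fu_\gamma=f\circ\gamma$ gives
\[
\big(\sigma(u_\gamma)^*V_\eps u_\gamma h\big)(w)=|\gamma'(w)|\,v_\eps(\gamma(\cdot),\gamma(w))\,h .
\]
So by Tonelli's theorem, Lemma~\ref{L:kernel} and bounded convergence,
\[
\|V_\eps u_\gamma h-\sigma(u_\gamma)V_\eps h\|^2=\int_\T\Delta_\eps\,d\mu_h\longrightarrow0\qquad(\eps\to0).
\]
Hence $V_\eps xh-\sigma(x)V_\eps h\to0$ for $x=fu_\gamma$, and by linearity and density for all $x\in\cp$. If $\sigma(x)=0$, then $\|xh\|=\|V_\eps xh\|\to0$ for every $h$, so $x=0$.
\end{proof}

Lemma~\ref{L:kernel} is a concrete form of the amenability of the boundary action. Turning almost equivariant unit vectors into almost intertwining isometries is the standard device of that theory; see \cite{ad} and \cite[Chapter~4]{bo}. Normalizing at a critical exponent in order to push mass to the boundary is familiar from Patterson's work \cite{pat}. The saving here comes from the choice of the kernel $v_\eps$, and from working in $L^2(\D)$ rather than $\ell^2(\Gamma)$. Since $E$ factors through the reduced crossed product, the proposition also shows that Theorem~\ref{T:intro} reads the same for either crossed product.

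\section{The Algebras $\pg$ and $\pg^n$}

\subsection{The Hardy space}

Let $S$ be multiplication by $z$ on $H^2$. We prove Theorem~\ref{T:intro} under the weaker hypothesis of \cite{sa}. Every non-elementary group satisfies it, because a line meets $\T$ in at most two points.

\begin{thm}\label{T:main}
Let $\Gamma$ be a Fuchsian group whose orbit $\Gamma(0)$ does not lie on a line. Then $\pg$ contains $S$ and $\K$, and there is an exact sequence \eqref{E:exact} in which $\pi(S)=z$ and $\pi(C_\gamma)=|\gamma'|^{-1/2}u_\gamma^*$.
\end{thm}

We begin with two identities from \cite[Lemmas~3.2 and~3.3]{jury}, which we reprove for completeness.

\begin{lem}\label{L:ident}
Let $\gamma\in\Gamma$ and $a=\gamma^{-1}(0)$. Then $C_\gamma S=\gamma(S)C_\gamma$ and
\[
(1-|a|^2)\,C_\gamma C_\gamma^*=(1-\overline aS)(1-aS^*).
\]
\end{lem}

\begin{proof}
The first identity says that $(zf)\circ\gamma=\gamma\cdot(f\circ\gamma)$. For the second, apply both sides to $k_w$ and take the inner product with $k_z$. Since $C_\gamma^*k_w=k_{\gamma(w)}$ and $S^*k_w=\overline wk_w$, the assertion becomes
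\begin{equation}\label{E:mobius}
\frac{1-|a|^2}{1-\gamma(z)\overline{\gamma(w)}}=\frac{(1-\overline az)(1-a\overline w)}{1-z\overline w}.
\end{equation}
This follows on writing $\gamma(z)=\lambda(z-a)/(1-\overline az)$ with $|\lambda|=1$.
\end{proof}

\begin{prop}\label{P:shift}
If $\Gamma(0)$ does not lie on a line, then $\pg$ contains $S$ and $\K$.
\end{prop}

\begin{proof}
Let $P=1-SS^*$ be the projection onto the constants. Since $1=C_e\in\pg$, Lemma~\ref{L:ident} shows that $\overline aS+aS^*+|a|^2P\in\pg$ for every $a\in\Gamma(0)$. Choose $a,b\in\Gamma(0)$ with $\overline ab\neq a\overline b$. Eliminating $S^*$ between the two corresponding operators gives an element $Y=S+cP$ of $\pg$, with $c\in\mathbb{C}$. Now $Y^*Y=1+|c|^2P$, so $cP\in\pg$, and hence $S\in\pg$. Finally, the matrix units $S^jPS^{*m}$ span a dense subspace of $\K$.
\end{proof}

Up to a small variation this is the argument of \cite[Proposition~5.2]{sa}. That argument refines \cite[Proposition~3.4]{jury}, whose idea Jury attributes to Moorhouse.

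\begin{proof}[Proof of Theorem~\ref{T:main}]
We first construct $\rho$. The class $s=[S]$ is unitary in $\pg/\K$, so $f(s)$ is defined for $f\in C(\T)$. We have
\begin{equation}\label{E:relations}
[C_\gamma]\,f(s)\,[C_\gamma]^{-1}=(f\circ\gamma)(s),\qquad [C_\gamma][C_\gamma]^*=|\gamma'|^{-1}(s).
\end{equation}
Indeed, the first relation holds for $f=z$ by Lemma~\ref{L:ident}, hence for all integer powers of $z$, hence for all $f$. The second follows from the same lemma, as $|\gamma'(z)|=(1-|a|^2)/|1-\overline az|^2$.

By \eqref{E:relations}, the invertible element $U_\gamma=|\gamma'|^{1/2}(s)\,[C_\gamma]$ is unitary and satisfies $U_\gamma f(s)U_\gamma^*=(f\circ\gamma)(s)$. By the chain rule,
\[
U_\gamma U_\eta=\big(|\gamma'|\,|\eta'\circ\gamma|\big)^{1/2}(s)\,[C_{\eta\circ\gamma}]=U_{\eta\circ\gamma}.
\]
Universality now gives a $*$-homomorphism $\rho:\cp\to\pg/\K$ with $\rho(f)=f(s)$ and $\rho(u_\gamma^*)=U_\gamma$. It is surjective, because its range contains every $[C_\gamma]$.

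We next show that
\begin{equation}\label{E:key}
\|E(x)\|\leq\|\rho(x)\|\qquad(x\in\cp).
\end{equation}
Let $\xi\in\T$ be fixed by no element of $\Gamma\setminus\{e\}$. Each such element has at most two fixed points, so this excludes only countably many $\xi$. For $\gamma\in\Gamma$ and integers $j,m\geq0$, put
\[
x=|\gamma'|^{-1/2}u_\gamma^*\,z^{j-m},\qquad X=C_\gamma S^jS^{*m},
\]
so that $\rho(x)=[X]$. Since $Xk_w=\overline w^{\,m}\,(z^jk_w)\circ\gamma$, we have
\begin{equation}\label{E:transform}
\widetilde X(w)=\gamma(w)^j\,\overline w^{\,m}\,\frac{1-|w|^2}{1-\overline w\gamma(w)} .
\end{equation}
As $w\to\xi$ this tends to $\xi^{j-m}$ if $\gamma=e$. Otherwise it tends to $0$, because $\overline\xi\gamma(\xi)\neq1$. In both cases the limit is $E(x)(\xi)$. By linearity and \eqref{E:berezin}, we get $|E(x)(\xi)|\leq\|\rho(x)\|$ for every linear combination $x$ of the elements above. These combinations are dense in $\cp$, and the admissible points $\xi$ are dense in $\T$. This proves \eqref{E:key}.

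If $\rho(x)=0$, then \eqref{E:key} gives $E(x^*x)=0$, and Proposition~\ref{P:faithful} gives $x=0$. Thus $\rho$ is an isomorphism, and $\pi(X)=\rho^{-1}([X])$ is the required map.
\end{proof}

\subsection{Weighted Bergman spaces}\label{S:other}

Fix an integer $n\geq1$. Let $\pg^n$ be the $C^*$-algebra generated by the operators $C_\gamma$, $\gamma\in\Gamma$, on $A^2_n$, and let $T$ be multiplication by $z$ on that space. The following result is also due to Jury \cite[Section~3.2]{jury}.

\begin{thm}\label{T:general}
If $\Gamma$ is a non-elementary Fuchsian group, then $\pg^n$ contains $T$ and $\K$, and there is an exact sequence
\[
\begin{CD}
0 @>>> \K @>\iota>> \pg^n @>\pi>> \cp @>>> 0
\end{CD}
\]
in which $\pi(T)=z$ and $\pi(C_\gamma)=|\gamma'|^{-n/2}u_\gamma^*$.
\end{thm}

The only step that needs a different argument is Proposition~\ref{P:shift}.

\begin{lem}\label{L:poly}
If $\Gamma$ is non-elementary, then no nonzero polynomial $p(a,\overline a)$ vanishes at every $a\in\Gamma(0)$.
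\end{lem}

\begin{proof}
The set $\Lambda$ of accumulation points of $\Gamma(0)$ on $\T$ is infinite. Indeed, the infinite group $\Gamma$ permutes $\Lambda$, and does so faithfully because $\Lambda$ has at least three points.

Suppose $p$ is a counterexample of least degree. Reducing each monomial modulo $1-a\overline a$, write $p=(1-a\overline a)q+r$, where $q$ is a polynomial and $r$ is a linear combination of powers of $a$ and powers of $\overline a$. By continuity $p$ vanishes on $\Lambda$. So $r|_\T$ is a trigonometric polynomial with infinitely many zeros, and $r=0$. But then $q$ is a counterexample of smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Raising \eqref{E:mobius} to the $n$th power gives, as in Lemma~\ref{L:ident},
\[
(1-|a|^2)^n\,C_\gamma C_\gamma^*=(1-\overline aT)^n(1-aT^*)^n,\qquad a=\gamma^{-1}(0).
\]
The right side is a polynomial in $a$ and $\overline a$ with operator coefficients. By Lemma~\ref{L:poly}, the vectors $(\overline a^{\,j}a^m)_{0\leq j,m\leq n}$ with $a\in\Gamma(0)$ span $\mathbb{C}^{(n+1)^2}$. Each coefficient of the polynomial is therefore a finite linear combination of its values on $\Gamma(0)$. The coefficient of $\overline a$ is $-nT$, so $T\in\pg^n$.

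Expanding the kernel gives $\|z^j\|^{-2}=\binom{j+n-1}{j}$. Hence $T$ is a weighted shift with weights $\sqrt{(j+1)/(j+n)}$, $j\geq0$. In particular $\|T\|\leq1$, the class $s=[T]$ is unitary, and $0$ is isolated in the spectrum of $TT^*$. So $\pg^n$ contains the projection $P$ onto $\ker TT^*$, which consists of the constants. It therefore contains the operators $T^jPT^{*m}$, and with them $\K$.

The proof of Theorem~\ref{T:main} now applies with $T$ in place of $S$ and $|\gamma'|^n$ in place of $|\gamma'|$. The only other change is that the fraction in \eqref{E:transform} is raised to the $n$th power, which does not affect its limit.
\end{proof}

\end{document}
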